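\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}\newcommand{\rH}{\mathrm H}
\newcommand{\fG}{\mathfrak G}\newcommand{\fH}{\mathfrak H}
\newcommand{\fg}{\mathfrak g}\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sw}{Sw}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}\DeclareMathOperator{\pr}{pr}

\title{Geometric monodromy -- polynomial bounds for semisimplicity and for the adelic level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_0$ be a smooth curve of gonality $\gamma$ over $\F_q$, carrying a geometrically semisimple $\Q$-rational compatible system of rank $r$ and conductor $c$. When the system is the cohomology of a smooth proper family, Cadoret, Hui and Tamagawa showed that its geometric monodromy is semisimple modulo $\ell$ and almost hyperspecial for $\ell\gg0$. We prove that both properties hold for every $\ell$ prime to $qN$, where $N\le (qc)^{\kappa\gamma}$ and $\kappa$ depends only on $r$. The same bound holds for the level of the adelic monodromy group, so the exceptional primes are controlled as well. Over a fixed function field these bounds are polynomial in the conductor. The main step is an estimate for the torsion in the first cohomology group of a lattice, obtained by placing many copies of this torsion in the cohomology of an affine surface.
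\end{abstract}
\maketitle

\section{Introduction}

Let $X_0$ be a smooth, separated, geometrically connected curve over the field $k_0=\F_q$ of characteristic $p$. Let $X$ be its base change to $\overline k_0$ and let $x$ be a geometric point. Consider a $\Q$-rational compatible system $V_\ell$, $\ell\ne p$, of representations of $\pi_1(X_0,x)$ of dimension $r\geq 1$, on which $\pi_1(X,x)$ acts semisimply. Choose $\pi_1(X,x)$-stable lattices $H_\ell\subset V_\ell$. The basic example is
$$H_\ell=\rH^w(Y_x,\Z_\ell)/\text{torsion},$$
for a smooth proper morphism $Y_0\to X_0$. Write $\Pi_\ell$ and $\Pi$ for the images of $\pi_1(X,x)$ in $\GL(H_\ell)$ and in $\prod_{\ell\neq p}\GL(H_\ell)$. Let $G_\ell$ be the identity component of the Zariski closure of $\Pi_\ell$ in $\GL_{V_\ell}$, and let $\fG_\ell$ be the closure of $G_\ell$ in $\GL_{H_\ell}$.

In the basic example, Cadoret, Hui and Tamagawa \cite[Thm.~1.1, Thm.~1.2]{CHT} proved that for $\ell\gg0$ the $\Pi_\ell$-module $H_\ell/\ell$ is semisimple and $\Pi_\ell$ is almost hyperspecial. The second property means that the inverse image of $\Pi_\ell$ in $G_\ell^{sc}(\Q_\ell)$ is hyperspecial. They allow a base of any dimension over any algebraically closed field, and reduce to the present setting in \cite[\S4]{CHT}.

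Our purpose is to replace ``$\ell\gg0$'' by a polynomial bound, and to measure what happens at the remaining primes. Let $\overline X_0$ be the smooth compactification of $X_0$, $g_X$ its genus and $\gamma$ its gonality over $k_0$. We call
$$c:=2g_X+2+\sum_{u\in\overline X\setminus X}\bigl(1+\Sw_u(V_\ell)\bigr)$$
the conductor of the system. It does not depend on $\ell$.

\begin{theorem}\label{SS}
There is a positive integer $N\le(10\,r^7qc)^{96\,r^5\gamma}$, independent of the lattices, with the following properties.
\begin{itemize}
\item (\ref{SS}.1) If $\ell\nmid pN$, then $H_\ell/\ell$ is a semisimple $\pi_1(X,x)$-module.
\item (\ref{SS}.2) For every $\ell\ne p$, the subalgebra $\Z_\ell[\Pi_\ell]\subset\End(V_\ell)$ contains $N^2B$ whenever $B\supset\Z_\ell[\Pi_\ell]$ is an order of $\Q_\ell[\Pi_\ell]$.
\end{itemize}
\end{theorem}

Let $\fG_\ell(N)$ be the group of elements of $\fG_\ell(\Z_\ell)$ acting trivially on $H_\ell/N$. When $\fG_\ell$ is a semisimple group scheme, let $\fG_\ell(\Z_\ell)^+$ be the image of $\fG_\ell^{sc}(\Z_\ell)$.

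\begin{theorem}\label{Max}
There are a constant $\kappa$ depending only on $r$ and a positive integer $N\le(qc)^{\kappa\gamma}$, prime to $p$ and independent of the lattices, with the following properties.
\begin{itemize}
\item (\ref{Max}.1) If $\ell\nmid pN$, then $\fG_\ell$ is semisimple over $\Z_\ell$ and $\Pi_\ell$ is almost hyperspecial.
\item (\ref{Max}.2) The adelic group $\Pi$ contains $\prod_{\ell\mid N}\fG_\ell(N)\times\prod_{\ell\nmid pN}\fG_\ell(\Z_\ell)^+$.
\end{itemize}
\end{theorem}

Nothing is assumed on $p$, on the ramification or on the type of $G_\ell$. In the basic example, the bounds involve neither $w$ nor the geometry of $Y_0$. If $p>r+1$, the Swan conductors vanish, since $p\nmid|\GL_r(\F_\ell)|$ when $\ell$ is a primitive root modulo $p$. The bounds then depend only on $X_0$ and $r$. Theorem \ref{SS} also holds with coefficients in a number field (Theorem \ref{Sep}).

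The closest earlier results are the following.
\begin{itemize}
\item The theorems of \cite{CHT} were extended to arbitrary compatible systems by B\"ockle, Gajda and Petersen \cite{BGP}, who build on an argument of Drinfeld and also prove adelic openness. Cadoret \cite{Ca} obtained another approach through ultraproduct coefficients. These results are stated for almost all $\ell$, with no estimate.
\item For elliptic curves, Cojocaru and Hall \cite{CH} bound the exceptional primes in terms of $g_X$ alone. In that case their bound is stronger than ours. See \cite{CS} for products of elliptic curves.
\item For abelian varieties over number fields, Zywina \cite{Zy} derives an effective open image theorem from the estimates of Masser and W\"ustholz. These estimates are not available for general compatible systems.
\end{itemize}

Two limitations should be pointed out. First, the universal elliptic curve over $Y_1(\ell)$, $\ell\geq 5$, has conductor at most $\ell^2$ and is not semisimple modulo $\ell$. So a bound in terms of $q$, $r$ and $c$ must grow at least like a power of $c$. We reach polynomial growth when the gonality is bounded, and we have not been able to remove $\gamma$ from the exponent. Second, to identify $H_\ell/\ell$ with $\rH^w(Y_x,\F_\ell)$, one must discard the torsion primes of the single fiber $Y_x$. They are finite in number \cite{Ga}, \cite[Fact 3.1]{CHT}, and we do not estimate them. For liftable varieties, see \cite{KV}.

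Both theorems come from a quantitative form of \cite[Thm.~1.3]{CHT}, which asserts that certain groups $\rH^1(\pi_1(X,x),M)$ have no torsion for $\ell\gg0$. Given an integer $s\ge0$, we call a compatible system \emph{$s$-normalized} if the following holds for every closed point $y$: each eigenvalue $\alpha$ of the Frobenius at $y$ has all its complex conjugates on the unit circle, and $|k(y)|^s\alpha$ is an algebraic integer.

\begin{theorem}\label{Tors}
Let $E$ be a number field and $(V_\lambda)$ an $s$-normalized $E$-compatible system on $X_0$, of rank $r$ and conductor $c$. For any $\pi_1(X_0,x)$-stable lattices $M_\lambda\subset V_\lambda$,
$$\prod_\lambda\bigl|\rH^1(\pi_1(X,x),M_\lambda)_{tors}\bigr|\le(10\,rqc)^{24(2s+1)r^2\gamma[E:\Q]}.$$
\end{theorem}

As in \cite{Ga} and \cite{CHT}, torsion is detected through a congruence satisfied by a Frobenius polynomial which is independent of $\ell$. A single congruence, for a polynomial whose degree is comparable with $c$, can only be expected to give a bound exponential in $c$. We therefore produce many congruences at once.

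Push the lattice $M$ forward to an open subset $U$ of the $t$-line, and enlarge $q$ until it exceeds a fixed power of $rc$. On $U\times\A^1$, twist $M$ by the Artin--Schreier sheaf of $t(y^q-y)$ and by a Kummer sheaf in $y$. The Artin--Schreier twist is trivial on the $q$ curves $U\times\{b\}$, $b\in\F_q$. Hence the middle cohomology essentially maps onto $q$ copies of the coinvariants of $M$. This cohomology is torsion-free, by the affine vanishing theorem, and its rank is only $O(r\gamma q)$. Thus a power of the order of the torsion, with exponent proportional to $q$, divides a determinant of size $q^{O((s+1)r\gamma q)}$. The factor $q$ in the two exponents cancels. The Kummer sheaf is chosen so that the determinant vanishes only to a small order.

The choice of the Kummer sheaf adapts the classical way of bounding average analytic ranks by a Fej\'er kernel \cite{Br}. The use of a product of nonzero eigenvalues is reminiscent of \cite{Lu}. Separability elements of orders go back to Higman \cite{Hi}. Our use of Nori's envelope follows \cite{CHT}, and the last step of the adelic argument follows Serre \cite{Se2}.

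Part I (Sections 2--5) proves Theorem \ref{Tors}. Part II (Section 6) deduces Theorem \ref{SS}. Part III (Sections 7--8) is group-theoretic and proves Theorem \ref{Max}.

\bigskip
\begin{center}\textbf{PART I: TORSION IN \'ETALE COHOMOLOGY}\end{center}

\section{Notation, conventions}

\subsection{}\label{conv}
We identify lisse sheaves with representations, and drop $x$ from the notation for fundamental groups. We write $F$ for the geometric Frobenius of $k_0$. Cohomology is taken over $\overline k_0$.

An $E$-compatible system is a family of lisse $E_\lambda$-sheaves $V_\lambda$ whose Frobenius polynomials lie in $E[T]$ and are independent of $\lambda$. Here $\lambda$ runs through a nonempty set of finite places of $E$ not above $p$. Lattices are modules over the ring of integers $O_\lambda$ of $E_\lambda$.

Our estimates have the form $\prod_\lambda|T_\lambda|\le b^{[E:\Q]}$, where the $T_\lambda$ are finite $O_\lambda$-modules whose formation commutes with extension of scalars. To prove such an estimate, we may assume that the set of places is finite. We may also replace $E$ by a finite extension, using all the places above the given ones.

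\subsection{}\label{cond}
The Euler characteristic $\chi_c(X,V_\lambda)$ is minus the degree of the $L$-function. By the Grothendieck--Ogg--Shafarevich formula, $c$ is therefore independent of $\lambda$.

Suppose that $\pi_1(X)$ acts on a sheaf of rank $r'$ through its image in $\GL(V_\lambda)$. The slopes of this sheaf at $u$ are at most $\Sw_u(V_\lambda)$, so its conductor is at most $r'c$.

The curve $\overline X_0$ has a divisor of degree $g_X+1$, so $\gamma\le g_X+1\le c/2$. A map $\overline X_0\to\PP^1$ of degree $\gamma$ is separable, by minimality. The gonality does not increase when $k_0$ is enlarged. If $q\ge10^3c^3$, the Weil bound shows that $X_0(k_0)\ne\emptyset$.

\subsection{}\label{dual}
For a $\pi_1(X_0)$-stable lattice $M$ in a representation $V$, let $\tau(M)$ be the torsion submodule of the coinvariants $M_{\pi_1(X)}$. The torsion of $\rH^1(\pi_1(X),M)$ is the cokernel of $V^{\pi_1(X)}\to(V/M)^{\pi_1(X)}$. This gives an $F$-equivariant isomorphism
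$$\rH^1(\pi_1(X),M)_{tors}\simeq\operatorname{Hom}_{O_\lambda}(\tau(M^\vee),E_\lambda/O_\lambda).$$

\section{Some consequences of the work of Deligne and Lafforgue}

\begin{fact}[{\cite[3.3.4, 3.4.1, 1.3.9]{De}}]\label{Weil}
Let $V$ be a lisse sheaf on a smooth variety over $k_0$. If $V$ is pure of weight $0$, it is geometrically semisimple, and the eigenvalues of $F$ on $\rH^i_c(V)$ have all their complex absolute values at most $q^{i/2}$. If $V$ is geometrically semisimple, the identity component of its geometric monodromy group is semisimple.
\end{fact}

\begin{fact}[{\cite[Cor.~2.1.2]{Lau}}]\label{Lisse}
Let $U\subset\A^1$ be open and let $S$ be a variety. Let $\mathcal K$ be a lisse sheaf of free $O_\lambda$-modules on $U\times S$. If the sum of the Swan conductors of $\mathcal K$ is the same on all geometric fibers of $\pr_2$, then the sheaves $R^i\pr_{2!}\mathcal K$ are lisse.
\end{fact}

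\begin{fact}[{\cite[Thm.~VII.6]{LL}; see also \cite{VL}}]\label{Laf}
An irreducible lisse $\overline\Q_\ell$-sheaf on $X_0$ of rank $r$, whose determinant has finite order, has its Frobenius polynomials over a number field and is $(r-1)$-normalized. It has a compatible lisse sheaf at every finite place not above $p$.
\end{fact}

\begin{lemma}\label{Norm}
Let $(V_\lambda)$ be a geometrically semisimple compatible system of rank $r$, indexed by finitely many places. After enlarging $E$, there is an $(r-1)$-normalized system with the same restrictions to $\pi_1(X)$.
\end{lemma}

\begin{proof}
At one place $\lambda_0$, write the semisimplification of $V_{\lambda_0}\otimes\overline E_{\lambda_0}$ as $\bigoplus_iW_i\otimes\beta_i^{\deg}$, where each $W_i$ is irreducible with determinant of finite order \cite[1.3.4]{De}. By Fact \ref{Laf}, the $\beta_i$ are algebraic and the $W_i$ belong to compatible systems $W_{i,\lambda}$. Only finitely many places are involved, so all these sheaves are defined over the completions of a finite extension of $E$. By Chebotarev's theorem, $V_\lambda$ has semisimplification $\bigoplus_iW_{i,\lambda}\otimes\beta_i^{\deg}$. The system $\bigoplus_iW_{i,\lambda}$ has the required property.
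\end{proof}

\section{Preliminary reductions}

In this section we deduce Theorem \ref{Tors} from the following statement on the affine line.

\begin{theorem}\label{Line}
Let $U_0\subset\A^1_{k_0}$ be a nonempty open subset. Let $(V_\lambda)$ be an $s$-normalized $E$-compatible system on $U_0$ of rank $\rho\geq 1$, and put $n:=\rho-\chi_c(U,V_\lambda)$. Assume that
\begin{itemize}
\item (\ref{Line}.1) each $V_\lambda$ is unramified at $\infty$, and $(V_\lambda)_{\pi_1(U)}=0$;
\item (\ref{Line}.2) $q$ is a square and $q\ge720\rho n$.
\end{itemize}
Then, for any $\pi_1(U_0)$-stable lattices $M_\lambda\subset V_\lambda$,
$$\prod_\lambda\bigl|(M_\lambda)_{\pi_1(U_0)}\bigr|\le q^{8(s+1)\rho[E:\Q]}.$$
\end{theorem}

\subsection{Passage to an arbitrary curve}

\begin{proposition}\label{Curve}
Let $(V_\lambda)$ be an $s$-normalized $E$-compatible system on $X_0$, of rank $r$ and conductor $c$. Assume that $q$ is a square and $q\ge10^3r^2c^3$. Let $M_\lambda$ be a $\pi_1(X_0)$-stable lattice in a subquotient of $V_\lambda$. Then
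$$\prod_\lambda\bigl|\tau(M_\lambda)/(F-1)\bigr|\le q^{8(s+1)r\gamma[E:\Q]}.$$
\end{proposition}

\begin{proof}
Replacing $V_\lambda$ by the graded object of a filtration does not change its Frobenius polynomials. So we may assume that the subquotient is a direct summand. Adding a lattice of a complement, we may assume that $M_\lambda$ is a lattice of $V_\lambda$.

Let $V'_\lambda$ be the kernel of $V_\lambda\to(V_\lambda)_{\pi_1(X)}$. By Fact \ref{Weil}, it has no geometric coinvariants. By the same fact, $\det(1-TF\mid\rH^2_c)$ is the denominator, in lowest terms, of the $L$-function of $V_\lambda$ on an affine open subset of $X_0$. Hence the $V'_\lambda$ form an $E$-compatible system. Put $M'_\lambda=M_\lambda\cap V'_\lambda$. Since $M_\lambda/M'_\lambda$ is torsion-free and geometrically constant, $\tau(M_\lambda)$ is a quotient of $(M'_\lambda)_{\pi_1(X)}$. We may therefore assume $V_\lambda=V'_\lambda\ne0$. Then $\tau(M_\lambda)/(F-1)=(M_\lambda)_{\pi_1(X_0)}$.

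Choose $\phi:\overline X_0\to\PP^1$ of degree $\gamma$. Let $S\subset\PP^1(\overline k_0)$ consist of its branch points and of the image of $\overline X\setminus X$. By the Hurwitz formula,
$$|S|\le2g_X-2+2\gamma+|\overline X\setminus X|<2c\le q.$$
So we can choose the coordinate so that $\infty\notin S$. Put $U_0=\A^1\setminus S$. The system $\phi_*V_\lambda$ on $U_0$ is $s$-normalized of rank $\rho=r\gamma\le rc/2$. By Shapiro's lemma, it satisfies (\ref{Line}.1), and $\phi_*M_\lambda$ has the same coinvariants as $M_\lambda$.

The complement of $\phi^{-1}(U)$ in $\overline X$ has at most $2c\gamma\le c^2$ points. Therefore
$$n\le r\gamma+r(2g_X-2+c^2)+\sum_u\Sw_u(V_\lambda)\le2rc^2.$$
Thus $720\rho n\le720r^2c^3\le q$, and Theorem \ref{Line} applies.
\end{proof}

\subsection{Proof of Theorem \ref{Tors}}
The dual system is $s$-normalized, since $\alpha^{-1}$ is a conjugate of $\alpha$. By \ref{dual}, it is enough to bound $\prod_\lambda|\tau(M_\lambda)|$.

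Let $Q$ be the least power of $q^2$ with $Q\ge10^3r^2c^3$. Then $Q\le(10rqc)^3$. Extend the base field to $\F_Q$ and take $x$ above a rational point. Enlarge $E$ so that it contains the Frobenius eigenvalues $\beta_1,\dots,\beta_r$ at this point. The product of the $F-\beta_i$ kills $\tau(M_\lambda)$, so
$$|\tau(M_\lambda)|\le\prod_{i=1}^r|\tau(M_\lambda)/(F-\beta_i)|.$$
Each twist $V_\lambda\otimes\beta_i^{-\deg}$ is $2s$-normalized. Applying Proposition \ref{Curve} to these $r$ twists gives the bound $Q^{8(2s+1)r^2\gamma[E:\Q]}$. \qed

\section{Proof of Theorem \ref{Line}}

Put $m=2$ if $p$ is odd and $m=3$ if $p=2$. Since $q$ is a square, $m$ divides $q-1$. Fix a character $\eta$ of $k_0^\times$ of order $m$, extended by $\eta(0)=0$, and a nontrivial additive character $\psi$ of $k_0$. We may assume that both take values in $E$. Write $\eta_j$ and $\psi_j$ for their composites with the norm and the trace of $\F_{q^j}/\F_q$. Write $\mathcal L_\eta$ and $\mathcal L_\psi$ for the rank one sheaves with these trace functions.

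By (\ref{Line}.1), $\dim\rH^1_c(U,V_\lambda)=n-\rho$. In particular $n\ge1$. Set
$$J:=12\rho,\qquad T_\lambda:=(M_\lambda)_{\pi_1(U_0)}.$$

\subsection{The auxiliary surface}
Let $P\in k_0[y]$ be monic and irreducible of degree $2J$. It will be chosen in \ref{choice}. Put $Z_0=\A^1\setminus\{P=0\}$. With $t$ the coordinate on $U_0$, define
$$\mathcal K:=\pr_1^*M_\lambda\otimes\mathcal L_\psi(t(y^q-y))\ \text{ on }U_0\times\A^1,\qquad
\mathcal N:=\mathcal K\otimes\mathcal L_\eta(P(y))(1)\ \text{ on }U_0\times Z_0,$$
and put $W_\lambda:=\rH^2_c(U\times Z,\mathcal N)$.

\begin{lemma}\label{Surf}
The following hold.
\begin{itemize}
\item (\ref{Surf}.1) The module $W_\lambda$ is free over $O_\lambda$, and $\rH^i_c(U\times Z,\mathcal N)$ is finite for $i\ne2$.
\item (\ref{Surf}.2) The rank $h$ of $W_\lambda$ satisfies $h\le\rho q+2Jn$.
\item (\ref{Surf}.3) There is an $F$-equivariant map $W_\lambda\to\bigoplus_{b\in k_0}T_\lambda$ whose cokernel is killed by $m$, where $F$ acts on the summand of index $b$ by $\eta(P(b))$.
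\end{itemize}
\end{lemma}

\begin{proof}
The surface $U\times Z$ is smooth and affine. Artin's vanishing theorem and Poincar\'e duality give $\rH^i_c(U\times Z,\mathcal N/\lambda)=0$ for $i<2$. Hence $\rH^i_c(U\times Z,\mathcal N)=0$ for $i<2$, and $W_\lambda$ is torsion-free.

Let $y\notin k_0$ be a geometric point of $\A^1$. On $U\times\{y\}$, the sheaf $\mathcal K$ is $M_\lambda\otimes\mathcal L_\psi(at)$ with $a\ne0$. At finite points it has the same Swan conductors as $M_\lambda$. At $\infty$ it is totally wild, even modulo $\lambda$, with Swan conductor $\rho$. Its compactly supported cohomology is thus concentrated in degree $1$, where it is free of rank $n$. By Fact \ref{Lisse}, over $\A^1\setminus k_0$ we have $R\pr_{2!}\mathcal K=\mathcal F[-1]$ with $\mathcal F$ lisse of rank $n$.

Put $Z'=Z\setminus k_0$. It follows that $\rH^4_c(U\times Z',\mathcal N)=0$ and that
$$\rH^3_c(U\times Z',\mathcal N)=\rH^2_c(Z',\mathcal F\otimes\mathcal L_\eta(P))(1).$$
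The right-hand side is a module of coinvariants. The roots of $P$ are simple and lie outside $k_0$. So the inertia group at such a root acts trivially on $\mathcal F$, and through a character of order $m$ on $\mathcal L_\eta(P)$. Hence these coinvariants are killed by $m$.

Now consider the localization sequence
$$W_\lambda\to\bigoplus_{b\in k_0}\rH^2_c(U\times\{b\},\mathcal N)\to\rH^3_c(U\times Z',\mathcal N)\to\rH^3_c(U\times Z,\mathcal N)\to0.$$
We also have $\rH^4_c(U\times Z,\mathcal N)=\rH^4_c(U\times Z',\mathcal N)=0$. This proves (\ref{Surf}.1). The summand of index $b$ is $(M_\lambda)_{\pi_1(U)}$, with its Frobenius multiplied by $\eta(P(b))$. Projecting it to $T_\lambda$ gives (\ref{Surf}.3).

To compute $h$, first project to $U$. On $\{t\}\times\A^1$, the Artin--Schreier factor is isomorphic to $\mathcal L_\psi((t^{1/q}-t)y)$. Its Euler characteristic is $1$ if $t\in k_0$, and $0$ otherwise. Thus $\chi_c(U\times\A^1,\mathcal K)=\rho\,|U_0(k_0)|$. Removing the $2J$ fibers of $\pr_2$ above the roots of $P$ adds $2Jn$. Finally, $\mathcal L_\eta(P)$ is tame and lisse of rank one on the curve $Z$, so tensoring $R\pr_{2!}\mathcal K$ with it does not change the Euler characteristic. Hence $h=\rho\,|U_0(k_0)|+2Jn$.
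\end{proof}

Let $a_j(t)\in E$ be the Frobenius trace of $V_\lambda$ at $t\in U_0(\F_{q^j})$. By (\ref{Surf}.1) and the trace formula, the trace of $F^j$ on $W_\lambda$ is
$$S_j(P):=q^{-j}\sum_{y\in\F_{q^j}}w_j(y)\,\eta_j(P(y)),\qquad\text{where}\quad
w_j(y):=\sum_{t\in U_0(\F_{q^j})}a_j(t)\,\psi_j(t(y^q-y)).$$
So the characteristic polynomial of $F$ on $W_\lambda$ lies in $E[T]$ and is independent of $\lambda$. Let $\alpha_1,\dots,\alpha_h$ be its roots. They satisfy
\begin{equation}\label{size}
\text{all conjugates of $\alpha_i$ have modulus at most $1$, and $q^{s+1}\alpha_i$ is an algebraic integer.}
\end{equation}
The first assertion is Fact \ref{Weil}. For the second, $\prod_i(1-q^{s+1}\alpha_iT)$ is the inverse of the $L$-function of $\mathcal N(-s-1)$. It is therefore a product of local polynomials with coefficients in $O_E$.

\subsection{Choice of $P$}\label{choice}

\begin{lemma}\label{Mult}
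One can choose $P$ so that every root of unity occurs at most $q/6$ times among the $\alpha_i$.
\end{lemma}

\begin{proof}
Embed $\overline E$ in $\mathbb C$. We claim that
$$|w_j(y)|\le nq^{j/2}\quad\text{for all }y\in\F_{q^j}.$$
Indeed, $-w_j(y)$ is a Frobenius trace on an $\rH^1_c$ of dimension at most $n$, and Fact \ref{Weil} applies. For $y\notin k_0$ this was seen above. For $y\in k_0$ it follows from the hypothesis $(V_\lambda)_{\pi_1(U)}=0$.

Let $1\le j<J$. We average $|S_j(P)|^2$ over \emph{all} monic $P$ of degree $2J$. Suppose that $y,y'\in\F_{q^j}$ are not conjugate over $k_0$. By the Chinese remainder theorem, $(P(y),P(y'))$ is uniformly distributed in $k_0(y)\times k_0(y')$. The character $\eta_j$ is trivial on $k_0(y)^\times$ only if $m$ divides $[\F_{q^j}:k_0(y)]$. This happens for at most $q^{j/2}$ elements $y$. So the mean of $\eta_j(P(y))\overline{\eta_j(P(y'))}$ vanishes except for at most $jq^j+q^j$ pairs $(y,y')$. Hence the mean of $|S_j(P)|^2$ is at most $(j+1)n^2$, and the mean of $\sum_{1\le j<J}|S_j(P)|^2$ is at most $J^2n^2$.

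At least a proportion $1/(4J)$ of the monic polynomials of degree $2J$ are irreducible. So some irreducible $P$ satisfies $\sum_{1\le j<J}|S_j(P)|^2\le4J^3n^2$. By the Cauchy--Schwarz inequality,
$$\sum_{1\le j<J}|S_j(P)|\le2J^2n.$$

Consider the harmonic function
$$K(z)=1+2\operatorname{Re}\sum_{1\le j<J}(1-j/J)z^j.$$
On the unit circle it is the Fej\'er kernel, so it is nonnegative on the closed unit disc. Also $K(1)=J$. If a root of unity $\zeta$ occurs $\mu$ times among the $\alpha_i$, then
$$J\mu\le\sum_iK(\alpha_i/\zeta)\le h+4J^2n.$$
By (\ref{Surf}.2) and (\ref{Line}.2),
$$\mu\le q/12+2n+4Jn\le q/12+60\rho n\le q/6.\qedhere$$
\end{proof}

\subsection{A divisibility}

\begin{lemma}\label{Div}
Let $u$ be an endomorphism of a free $O_\lambda$-module of rank $h$. Let $\mu$ be the algebraic multiplicity of the eigenvalue $0$, and $\delta$ the product of the other eigenvalues. Assume that $\operatorname{coker}(u)$ has a subquotient $T^{\oplus\nu}$, with $T$ finite and $\nu\ge\mu$. Then $|O_\lambda/\delta|\ge|T|^{\nu-\mu}$.
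\end{lemma}

\begin{proof}
Let $\infty\geq e_1\ge\dots\ge e_h\ge0$ be the valuations of the elementary divisors of $u$. The number $\delta$ is a sum of minors of size $h-\mu$, so its valuation is at least $\sum_{i>\mu}e_i$.

The number of indices with $e_i>j$ is the minimal number of generators of $\lambda^j\operatorname{coker}(u)$. Hence the sequence $(e_i)$ dominates, term by term, the corresponding sequence of any subquotient. Removing the $\mu$ largest cyclic factors of $T^{\oplus\nu}$ leaves at least $\nu-\mu$ copies of each cyclic factor of $T$. The inequality follows.
\end{proof}

\subsection{End of the proof}
Take $P$ as in Lemma \ref{Mult}. It has no root in $k_0$. So some $m$-th root of unity $\zeta$ equals $\eta(P(b))$ for $\nu\ge q/3$ elements $b\in k_0$. By (\ref{Surf}.3), the cokernel of $F-\zeta$ on $W_\lambda$ has the subquotient $(mT_\lambda)^{\oplus\nu}$. Put
$$\Delta:=\prod_{\alpha_i\ne\zeta}q^{s+1}(\alpha_i-\zeta).$$
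By \eqref{size}, $\Delta$ is a nonzero element of $O_E$ whose conjugates have modulus at most $(2q^{s+1})^h$. It is independent of $\lambda$. Since $q$ is a unit in $O_\lambda$, Lemmas \ref{Mult} and \ref{Div} give
$$\prod_\lambda|mT_\lambda|^{q/6}\le\prod_\lambda|O_\lambda/\Delta|\le|N_{E/\Q}(\Delta)|\le(2q^{s+1})^{h[E:\Q]}.$$
We have $h\le\rho q+24\rho n\le\frac76\rho q$. Also $\prod_\lambda|T_\lambda/m|\le3^{\rho[E:\Q]}$, because $T_\lambda$ is generated by $\rho$ elements. Therefore
$$\prod_\lambda|T_\lambda|\le\bigl(3\cdot2^7q^{7(s+1)}\bigr)^{\rho[E:\Q]}\le q^{8(s+1)\rho[E:\Q]},$$
since $q\ge720$. \qed

\bigskip
\begin{center}\textbf{PART II: SEMISIMPLICITY}\end{center}

\section{The monodromy algebra; proof of Theorem \ref{SS}}

\subsection{Algebraic preliminaries}
Let $A$ be an $O_\lambda$-order in a semisimple $E_\lambda$-algebra. Consider the tensors $e=\sum_ia_i\otimes b_i\in A\otimes_{O_\lambda}A$ such that
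$$\sum_iza_i\otimes b_i=\sum_ia_i\otimes b_iz\quad\text{for all }z\in A.$$
Let $\fn(A)\subset O_\lambda$ be the ideal of scalars of the form $\sum_ia_ib_i$, for such a tensor $e$. It is defined by linear conditions, so it commutes with finite extension of $E_\lambda$. If an order $B$ is a quotient of $A$, then $\fn(A)\subset\fn(B)$.

\begin{lemma}\label{Alg}
Let $a\in\fn(A)$.
\begin{itemize}
\item (\ref{Alg}.1) If $a$ is a unit, every $A/\lambda$-module is semisimple.
\item (\ref{Alg}.2) Every order $B\supset A$ of $A\otimes E_\lambda$ satisfies $a^2B\subset A$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $e$ as above with $\sum_ia_ib_i=a$. If $f$ is a linear projector onto a submodule, then $\sum_ia_ifb_i$ is an $A$-linear map into that submodule, and restricts to $a$ on it. This proves (\ref{Alg}.1).

For (\ref{Alg}.2), we may extend scalars and assume that $A\otimes E_\lambda$ is a product of matrix algebras. Let $\trd$ be the sum of their traces, and let $A^\#$ be the dual of $A$ for the form $\trd(zz')$. It is an $A$-bimodule containing $B$.

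The map $z\mapsto\sum_ia_i\trd(b_iz)$ is left $A$-linear. So it is right multiplication by an element $u$, and $A^\#u\subset A$. This map determines $e$. On a matrix factor with matrix units $\epsilon_{ij}$, we get $e=\sum_{i,j}\epsilon_{ij}u\otimes\epsilon_{ji}$. Multiplying out shows that each matrix component of $u$ has trace $a$. Each component therefore has an eigenvalue $\beta$ with $|\beta|\ge|a|$.

Let $z,z'\in A^\#$. Using $A^\#u\subset A$ twice, we see that $w\mapsto zz'wu^2$ preserves $A$. Among its eigenvalues are the products $\alpha\beta^2$, where $\alpha$ is any eigenvalue of $zz'$ on the factor to which $\beta$ belongs. Thus $a^2\alpha$ is integral for all $\alpha$, and $\trd(a^2zz')\in O_\lambda$. Hence $a^2A^\#\subset A^{\#\#}=A$.
\end{proof}

\subsection{The estimate}
By Lemma \ref{Alg}, Theorem \ref{SS} follows from the case $E=\Q$ of the next statement, with $N=\prod_\ell|\Z_\ell/\fn(A_\ell)|$.

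\begin{theorem}\label{Sep}
Let $(V_\lambda)$ be a geometrically semisimple $E$-compatible system on $X_0$, of rank $r$ and conductor $c$. Let $A_\lambda\subset\End(V_\lambda)$ be the $O_\lambda$-algebra generated by $\pi_1(X)$. Then
$$\prod_\lambda|O_\lambda/\fn(A_\lambda)|\le(10\,r^7qc)^{96\,r^5\gamma[E:\Q]}.$$
\end{theorem}

\begin{proof}
By \ref{conv} and Lemma \ref{Norm}, we may assume that the system is $(r-1)$-normalized. Let $Q$ be the least power of $q^2$ with $Q\ge10^3r^{20}c^3$. Then $Q\le(10r^7qc)^3$. Extend the base field to $\F_Q$ and take $x$ above a rational point. For $g\in\pi_1(X_0)$, let $g_x$ be the element of the decomposition group of this point with the same image as $g$ in the absolute Galois group of $\F_Q$.

Let $\pi_1(X_0)$ act on $\End(V_\lambda)\otimes\End(V_\lambda)$ by
$$g\cdot(z\otimes z')=gzg_x^{-1}\otimes g_xz'g^{-1}.$$
This defines a $4(r-1)$-normalized compatible system of rank $r^4$ and conductor at most $r^4c$. The action preserves $A_\lambda\otimes A_\lambda$, because $g$ normalizes $A_\lambda$ and $gg_x^{-1}\in\pi_1(X)$. Letting $\pi_1(X_0)$ act on $A_\lambda$ by conjugation, multiplication gives an equivariant exact sequence
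$$0\to\Omega_\lambda\to A_\lambda\otimes A_\lambda\to A_\lambda\to0.$$

Let $\theta_\lambda\in\rH^1(\pi_1(X),\Omega_\lambda)$ be the coboundary of $1$. It is fixed by $F$. It is torsion, since the sequence splits over $E_\lambda$ as a sequence of $\pi_1(X)$-modules. A scalar kills $\theta_\lambda$ exactly when it lifts to a $\pi_1(X)$-invariant tensor. So the annihilator of $\theta_\lambda$ is $\fn(A_\lambda)$. By \ref{dual},
$$|O_\lambda/\fn(A_\lambda)|\le|\tau(\Omega_\lambda^\vee)/(F-1)|.$$
Proposition \ref{Curve} bounds the product of the right-hand sides by $Q^{8(4r-3)r^4\gamma[E:\Q]}$. This gives the result.
\end{proof}

\bigskip
\begin{center}\textbf{PART III: MAXIMALITY}\end{center}

\section{From the algebra to the group}

\subsection{Group-theoretical preliminaries}
In this section $\ell$ is any prime, $H$ is a free $\Z_\ell$-module of rank $r$, and $V=H\otimes\Q_\ell$. Let $\Gamma\subset\GL(H)$ be a closed subgroup whose Zariski closure $G\subset\GL_V$ is connected semisimple. Let $\fG$ be the closure of $G$ in $\GL_H$. Let $\overline\Gamma$ be the image of $\Gamma$ in $\GL(H/\ell)$. For a finite group, the exponent $+$ denotes the subgroup generated by the $\ell$-Sylow subgroups. Put
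$$T^{\le d}(H)=\bigoplus_{i,j\le d}H^{\otimes i}\otimes(H^\vee)^{\otimes j}.$$
Let $A_d$ be the $\Z_\ell$-algebra generated by $\Gamma$ in $\End(T^{\le d}(H))$. Define $v=v(d)$ by $\fn(A_d)^2=\ell^v\Z_\ell$.

\begin{fact}\label{Gp}
The following hold.
\begin{itemize}
\item (\ref{Gp}.1) There are a finite extension $L/\Q_\ell$ and a split semisimple $O_L$-model $\fH$ of $G_L$ with $\Gamma\subset\fH(O_L)$ \textup{(\cite[Prop.~8]{Se1}, \cite[Lem.~2.4]{Lar})}.
\item (\ref{Gp}.2) If $\ell\ne2$, a homomorphism from a reductive $O_L$-group scheme to $\GL_{r,O_L}$ is a closed immersion as soon as its generic fiber is one \textup{\cite[Cor.~1.3]{PY}}.
\item (\ref{Gp}.3) There are $d_0$ and $\ell_0$, depending only on $r$, such that for $\ell>\ell_0$ the group $\Gamma'\subset\GL(H/\ell)$ of elements fixing $T^{\le d_0}(H/\ell)^{\overline\Gamma^+}$ pointwise satisfies $\Gamma'^+=\overline\Gamma^+$ \textup{(\cite[Thm.~B]{No}, \cite[Lem.~7.1]{CHT})}.
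\item (\ref{Gp}.4) If $\ell\ge7$ and $\mathfrak S$ is a simply connected semisimple $\Z_\ell$-group scheme, no proper closed subgroup of $\mathfrak S(\Z_\ell)$ maps onto $\mathfrak S(\F_\ell)$ \textup{\cite[Thm.~1.3]{Va}}.
\item (\ref{Gp}.5) For each $n$ there is an integer $J(n)\geq 1$, independent of $\ell$, such that $J(n)$-th powers commute in every subgroup of $\GL_n(\F_\ell)$ of order prime to $\ell$ \textup{(Jordan's theorem, after lifting to characteristic $0$)}.
\end{itemize}
\end{fact}

Fix $\fH$ as in (\ref{Gp}.1), and let $L'/L$ be finite. Since $\Gamma$ is Zariski dense in $G$, the compact group $\fH(O_{L'})$ spans an order of $A_d\otimes L'$. This order contains $A_d\otimes O_{L'}$. By (\ref{Alg}.2),
\begin{equation}\label{dense}
\ell^vg\in A_d\otimes\overline\Z_\ell\quad\text{for every }g\in\fH(\overline\Z_\ell),
\end{equation}
as operators on $T^{\le d}(V)\otimes\overline\Q_\ell$. This allows us to transfer polynomial congruences of bounded degree from $\Gamma$ to $\fH$.

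\subsection{The non-exceptional primes}

\begin{proposition}\label{Good}
Assume that $d$ and $\ell$ are large enough in terms of $r$, and that $v=0$. Then $\fG$ is semisimple over $\Z_\ell$, and the inverse image of $\Gamma$ in $G^{sc}(\Q_\ell)$ is $\fG^{sc}(\Z_\ell)$.
\end{proposition}

\begin{proof}
By \eqref{dense}, the matrix coefficients of $G$ in a basis of $H$ take integral values on $\fH(\overline\Z_\ell)$. As $\fH$ is smooth, they are regular functions on $\fH$. So we obtain a homomorphism $\fH\to\GL_{H\otimes O_L}$, which is a closed immersion by (\ref{Gp}.2). Hence $\fG_{O_L}=\fH$, and $\fG$ is semisimple by flat descent.

Put $W=T^{\le d_0}(H/\ell)^{\overline\Gamma^+}$ and $J=J(\operatorname{rank}T^{\le d_0}(H))$. Assume $d\ge Jd_0$. The space $W$ is stable under $\Gamma$, so by \eqref{dense} the space $W\otimes\overline\F_\ell$ is stable under $\fG(\overline\F_\ell)$. The group $\overline\Gamma/\overline\Gamma^+$ has order prime to $\ell$. Thus $g^Jh^J-h^Jg^J$ vanishes on $W$ for $g,h\in\Gamma$.

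On $T^{\le d_0}(H)$, this operator is an integral bilinear function of the images of $g$ and $h$ in $\End(T^{\le d}(H))$. By \eqref{dense}, it vanishes on $W\otimes\overline\F_\ell$ for all $g,h\in\fG(\overline\F_\ell)$. The $J$-th powers include all semisimple elements, so they are dense in this group. The group therefore acts on $W\otimes\overline\F_\ell$ through a commutative quotient. Being perfect, it acts trivially. By (\ref{Gp}.3), $\fG(\F_\ell)^+\subset\overline\Gamma$.

For large $\ell$, the map $\fG^{sc}\to\fG$ is finite \'etale, and $\fG^{sc}(\F_\ell)=\fG^{sc}(\F_\ell)^+$. Finiteness shows that the inverse image of $\Gamma$ lies in $\fG^{sc}(\Z_\ell)$. Hensel's lemma shows that it maps onto $\fG^{sc}(\F_\ell)$. We conclude by (\ref{Gp}.4).
\end{proof}

\subsection{The level at an arbitrary prime}

\begin{proposition}\label{Bad}
There is an integer $C\ge2$, depending only on $r$, such that $\Gamma\supset\fG(\ell^{C(v+1)})$ for every $\ell$, provided $d$ is large enough in terms of $r$.
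\end{proposition}

\begin{proof}
Decompose $\fg=\operatorname{Lie}(G)$ into simple ideals $\fg_i$ over $\Q_\ell$. Put $\Lambda=\fg\cap\End(H)$ and $\Lambda_i=\Lambda\cap\fg_i$. For $j\ge2$, the exponential is a bijection from $\ell^j\Lambda$ to $\fG(\ell^j)$. Let $\Gamma_i$ be the image of $\Gamma$ in $\GL(\Lambda_i)$, and let $\Gamma_i(j)$ be its subgroup acting trivially on $\Lambda_i/\ell^j$.

\smallskip
\noindent\textbf{Claim 1.} \textit{There is an integer $C_1\ge3$, depending only on $r$, such that $\Gamma_i(2)\ne\Gamma_i(2v+C_1)$.}

\smallskip
Suppose that $\Gamma_i(2)=\Gamma_i(j)$ with $j\ge3$. We first find $J$, depending only on $r$, such that $J$-th powers commute in $\Gamma_i/\Gamma_i(j)$. If $\ell\le2r^2+1$, this group has bounded order, which suffices.

Assume $\ell>2r^2+1$. The $\ell$-th power of an element of $\Gamma_i(1)\setminus\Gamma_i(2)$ would lie in $\Gamma_i(2)\setminus\Gamma_i(3)$. Hence $\Gamma_i(1)=\Gamma_i(2)$. Next, suppose that $1+u\in\Gamma_i$, with $u$ nonzero and nilpotent modulo $\ell$. Then $u^\ell\equiv0$ modulo $\ell^2$. So $(1+u)^\ell\equiv1+\ell uu'$ modulo $\ell^2$ with $u'$ invertible, which contradicts $\Gamma_i(1)=\Gamma_i(2)$. Thus $\Gamma_i/\Gamma_i(j)=\Gamma_i/\Gamma_i(1)$ has order prime to $\ell$, and (\ref{Gp}.5) applies.

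It follows that the function
$$\Phi(g,h)=\tr\bigl(g^Jh^Jg^{-J}h^{-J}-1\mid\fg_i\bigr)$$
is divisible by $\ell^j$ on $\Gamma\times\Gamma$. For $d\ge2J$, it is bilinear in the images of $g$ and $h$ in $\End(T^{\le d}(V))$. By \eqref{dense}, $\ell^{2v}\Phi$ is divisible by $\ell^j$ on $\fH(O_L)\times\fH(O_L)$.

Consider the homomorphism $\mathrm{SL}_2\to\fH$ attached to a root of $\fg_i\otimes L$. Let $g$ and $h$ be the images of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. In $\mathrm{SL}_2(\Z)$, the commutator of the $J$-th powers of these matrices has trace $2+J^4$. Its eigenvalues are thus $\varepsilon^{\pm1}$ with $1<\varepsilon<2+J^4$. The weights $w$ of $\mathrm{SL}_2$ on $\fg_i\otimes L$ lie in $[-3,3]$, are symmetric about $0$, and are not all zero. So $\Phi(g,h)=\sum_w(\varepsilon^w-1)$ is a positive integer, at most $r^2(2+J^4)^3$. This bounds $j-2v$ in terms of $r$ and proves Claim 1.

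\smallskip
\noindent\textbf{Claim 2.} \textit{The $\Z_\ell$-span of $\log(\Gamma\cap\fG(\ell^2))$ contains $\ell^b\Lambda$, where $b=4v+C_1+2r^2$.}

\smallskip
Put $j=2v+C_1+2r^2$ and fix $i$. Choose $g\in\Gamma$ with image in $\Gamma_i(2)\setminus\Gamma_i(2v+C_1)$. The integer $e=|\GL_r(\Z/\ell^2)|$ has $\ell$-adic valuation at most $2r^2$. So $g^e$ lies in $\fG(\ell^2)$, and its image is not in $\Gamma_i(j)$. Hence the component $\xi_i\in\fg_i$ of $\xi=\log(g^e)$ is not in $\ell^j\Lambda_i$.

The $\fg_i$ are pairwise non-isomorphic simple $\Gamma$-modules, whose commutants $L_i$ are fields. So $\Gamma$ spans an order $B$ of $\prod_i\End_{L_i}(\fg_i)$, and $B$ is a quotient of $A_d$. Let $\Lambda'_i$ be the $O_{L_i}$-span of the projection of $\Lambda$ to $\fg_i$. The order $B'=\prod_i\End_{O_{L_i}}(\Lambda'_i)$ contains $B$. By (\ref{Alg}.2), $\ell^vB'\subset B$.

In particular $\ell^v\Lambda'_i\subset\Lambda_i$, so $\xi_i\notin\ell^{j+v}\Lambda'_i$. Therefore
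$$B\xi\supset\ell^vB'\xi\supset\ell^{j+2v}\Lambda'_i=\ell^b\Lambda_i'.$$
The span in Claim 2 is a $B$-module, and $\Lambda\subset\bigoplus_i\Lambda'_i$. This proves Claim 2.

\smallskip
Now let $n\ge2b+2$ and $g\in\fG(\ell^n)$. By Claim 2, $\log g=\ell^{n-b}\sum_kt_k\log g_k$ for finitely many $t_k\in\Z_\ell$ and $g_k\in\Gamma\cap\fG(\ell^2)$. Then
$$\prod_kg_k^{\ell^{n-b}t_k}\equiv1+\log g\equiv g\pmod{\ell^{n+1}}.$$
Thus $\fG(\ell^n)\subset\Gamma\cdot\fG(\ell^{n+1})$. Since $\Gamma$ is closed, it contains $\fG(\ell^{2b+2})$.
\end{proof}

\section{Proof of Theorem \ref{Max}}

We return to the notation of the introduction. Call a positive integer \emph{small} if it is at most $(qc)^{\kappa\gamma}$, with $\kappa$ depending only on $r$. Since $qc\ge4$, constants depending only on $r$ are small.

\subsection{Reduction to connected monodromy}
The groups $G_\ell$ are semisimple by Fact \ref{Weil}. Connectedness of the geometric monodromy group in a compatible system is independent of $\ell$ (\cite[Prop.~2.2]{LP1}, \cite[Thm.~4.1.1]{DA}).

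Choose $\ell_1\in\{2,3\}$ different from $p$. Up to conjugacy, $\GL_r$ has finitely many connected semisimple subgroups over $\overline\Q_{\ell_1}$. So there is $d_1$, depending only on $r$, such that each of them is the pointwise stabilizer of its invariants in $T^{\le d_1}$. The component group at $\ell_1$ is therefore a finite subgroup of $\GL_{r'}(\Q_{\ell_1})$, with $r'$ bounded in terms of $r$. It embeds in $\GL_{r'}(\Z/\ell_1^2)$. Its order $e$ is thus bounded in terms of $r$.

Let $X'\to X$ be the corresponding Galois cover. It descends to any extension of $k_0$ over which $X_0$ has a rational point. By \ref{cond}, there is such an extension with at most $(10qc)^3$ elements. The descended curve has gonality at most $e\gamma$.

Apply \ref{cond} to the regular representation of the component group and to its tensor product with $V_{\ell_1}$. This gives $-\chi_c(X')\le ec$ and $-\chi_c(X',V_{\ell_1})\le erc$. So the conductor on $X'$ is at most $c$ times a constant depending only on $r$. We may therefore replace $X$ by $X'$, and assume that every $\Pi_\ell$ is Zariski dense in $G_\ell$.

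\subsection{One prime at a time}
Fix $d$, depending only on $r$, large enough for Propositions \ref{Good} and \ref{Bad}. Let $v_\ell$ be the integer $v(d)$ attached to $\Pi_\ell$. It does not depend on $H_\ell$. By Theorem \ref{Sep}, applied to the system $T^{\le d}(V_\ell)$, the product $\prod_\ell\ell^{v_\ell}$ is small.

Choose a constant $\ell_2$, large enough in terms of $r$. Let $S$ be the set of primes $\ell\ne p$ with $\ell\le\ell_2$ or $v_\ell>0$. For $\ell\notin S$, Proposition \ref{Good} gives the conclusion of (\ref{Max}.1), and shows that $\Pi_\ell$ contains $U_\ell:=\fG_\ell(\Z_\ell)^+$. For $\ell\in S$, Proposition \ref{Bad} shows that $\Pi_\ell\supset\fG_\ell(N_1)$, where
$$N_1:=\prod_{\ell\in S}\ell^{C(v_\ell+1)}.$$
The integer $N_1$ is small.

\subsection{All primes together}
Regard $\Pi_\ell$ as a factor of $\prod_{\ell'}\Pi_{\ell'}$, and put $D_\ell=\Pi_\ell/(\Pi\cap\Pi_\ell)$. By Goursat's lemma, $D_\ell$ is a quotient of the projection of $\Pi$ to $\prod_{\ell'\ne\ell}\Pi_{\ell'}$. In particular, each composition factor of $D_\ell$ is a composition factor of some $\Pi_{\ell'}$ with $\ell'\ne\ell$.

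Let $\ell\notin S$. The group $U_\ell$ is normal in $\Pi_\ell$. By (\ref{Gp}.4), its finite simple quotients are of Lie type in characteristic $\ell$. On the other hand, a non-abelian composition factor of $\Pi_{\ell'}$ is either of Lie type in characteristic $\ell'$, or of order bounded in terms of $r$ \cite[Thm.~0.2]{LP2}. For $\ell'\le3$, the second alternative always holds. Simple groups of Lie type in distinct characteristics $\ge5$ are not isomorphic (see \cite{Se2}). So, for $\ell_2$ large enough, the image of $U_\ell$ in $D_\ell$ has no simple quotient and is trivial. Since $\Pi$ is closed, it contains $\prod_{\ell\notin S}U_\ell$.

Let now $\ell\in S$. By the previous paragraph, $D_\ell$ is a quotient of a closed subgroup of
$$\prod_{\ell'\notin S}\Pi_{\ell'}/U_{\ell'}\times\prod_{\ell'\in S\setminus\{\ell\}}\Pi_{\ell'}.$$
The group $\Pi_{\ell'}/U_{\ell'}$ is killed by the degree of $G_{\ell'}^{sc}\to G_{\ell'}$, hence by an integer $e_0$ depending only on $r$. For $\ell'\ne\ell$, a pro-$\ell$ subgroup of $\Pi_{\ell'}$ embeds in $\GL_r(\F_{\ell'})$. So the pro-$\ell$ subgroups of $D_\ell$ are killed by
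$$e_1:=e_0\prod_{\ell'\in S}|\GL_r(\F_{\ell'})|\le e_0N_1^{r^2}.$$
Thus $\Pi$ contains the $e_1$-th powers of the elements of $\fG_\ell(N_1)$. Since $\ell^2\mid N_1$, the exponential shows that these powers form the group $\fG_\ell(e_1N_1)$.

Let $N$ be the largest divisor of $e_1N_1$ whose prime factors lie in $S$. It is small, its set of prime factors is exactly $S$, and it satisfies (\ref{Max}.1) and (\ref{Max}.2). \qed

\end{document}
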